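\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHM}{\mathrm{CH}\mathcal{M}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tr}{{}^{t}}

\begin{document}

\title{Chow motives of genus one fibrations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\to B$ be a minimal genus 1 fibration and $J\to B$ a Jacobian fibration of it, both with smooth total space and one-dimensional fibers. The ground field and the dimension are arbitrary. For every coefficient ring, we prove that the relative Chow motives of $X$ and $J$ are isomorphic if and only if the index of the generic fiber is invertible and the fibers in codimension one have isomorphic Galois sets of components. In characteristic $0$, for $B$ projective, it follows that $X$ and $J$ have the same rational Chow motive if and only if they have the same Picard number. For surfaces, we strengthen Kawabe's isomorphism: it exists after inverting only the index, and rationally it can be chosen multiplicative. We also prove a multiplicative statement for twists of fibrations of any relative dimension.
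\end{abstract}

\section{Introduction}

\subsection{Motivation}
Let $k$ be a field of characteristic $p\geq0$. Let $B$ be a normal $k$-variety of dimension $n-1\geq1$, with generic point $\eta$ and function field $K$. We write $B^{(1)}$ for its set of points of codimension one. A \textit{curve fibration} is a projective morphism $f:X\to B$ from a smooth $k$-variety such that all fibers have dimension $1$ and $X_\eta$ is geometrically integral. We are concerned with the following objects.
\begin{enumerate}
\item A \textit{genus $1$ fibration} is a curve fibration with $p_a(X_\eta)=1$. It is \textit{elliptic} or \textit{quasi-elliptic} according as $X_\eta$ is smooth or not. Its \textit{index} $d$ is the greatest common divisor of the degrees of the closed points of $X_\eta$.
\item It is \textit{minimal} if $K_X$ has degree $0$ on every component of $X_\xi$ for all $\xi\in B^{(1)}$. Equivalently, $X$ gives the minimal regular model of $X_\eta$ over each $\OO_{B,\xi}$.
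\item A \textit{Jacobian fibration} of $f$ is a minimal genus $1$ fibration $j:J\to B$ whose generic fiber is the regular compactification of $E:=\Pic^0_{X_\eta/K}$.
\end{enumerate}
Multiple fibers, tame or wild, are allowed. If $X$ is a surface over a perfect field, then $J$ exists and is unique.

Bloch--Kas--Lieberman \cite{BKL} compared the zero-cycles of a complex elliptic surface with those of its Jacobian. Coombes \cite{Coo} obtained $h(X)\cong h(J)$ for elliptic Enriques surfaces. Kawabe then proved:

\begin{thm}[{\cite[Thm.~1.4]{Kaw}}]\label{kawabe}
Let $k$ be algebraically closed, $B$ a projective curve, and $f$ a minimal genus $1$ fibration. Then $h(X)\cong h(J)$ in $\CHM(k,\Q)$.
\end{thm}

In higher dimension, Bae--Maulik--Shen--Yin \cite[Thm.~A.1]{BMSY} identified the rational motive of a torsor under an abelian scheme with that of the abelian scheme; there all fibers are smooth. Allowing singular fibers, Bai \cite{Bai} showed that projective Tate--Shafarevich twists have the same rational Hodge structures. On the other hand, Anderson--Gray--Oehlmann \cite{AGO} observed that a genus $1$ fibered threefold and its Jacobian can have different Picard numbers, because of monodromy on the fiber components.

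Thus Theorem \ref{kawabe} does not extend verbatim. In this paper we determine when it extends, for all dimensions, ground fields and coefficient rings.

\subsection{Main theorems of this paper}
Let $f:X\to B$ be a minimal genus $1$ fibration of index $d$, and $j:J\to B$ a Jacobian fibration of $f$. For $\xi\in B^{(1)}$, let $I_\xi(X)$ be the set of geometric irreducible components of $X_\xi$. The absolute Galois group $G_\xi$ of $k(\xi)$ acts on it.

\begin{thm}[= Theorem \ref{relative}]\label{Main1}
Let $k$ be any field and $\Lambda$ any nonzero commutative ring. There is an isomorphism of relative Chow motives
\[ h(X/B)\cong h(J/B)\quad\text{in}\quad\CHM(B,\Lambda) \]
if and only if
\begin{enumerate}
\item[(a)] $d$ is invertible in $\Lambda$, and
\item[(b)] $I_\xi(X)\cong I_\xi(J)$ as $G_\xi$-sets, for every $\xi\in B^{(1)}$.
\end{enumerate}
\end{thm}

When the fields $k(\xi)$ are perfect, condition (b) is detected by the absolute motive, and even by one integer.

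\begin{thm}[= Theorem \ref{absolute}]\label{Main2}
Let $B$ be projective. Assume that $p=0$, or that $k$ is perfect and $\dim X=2$. Then $\rho(X)\leq\rho(J)$, and the following are equivalent:
\begin{enumerate}
\item $\rho(X)=\rho(J)$;
\item $h(X)\cong h(J)$ in $\CHM(k,\Q)$;
\item $h(X)\cong h(J)$ in $\CHM(k,\Z[1/d])$;
\item $h(X/B)\cong h(J/B)$ in $\CHM(B,\Z[1/d])$.
\end{enumerate}
They always hold if $X$ is a surface and $k$ is algebraically closed.
\end{thm}

The last assertion refines Theorem \ref{kawabe} from $\Q$ to $\Z[1/d]$. For each $d$, no smaller subring of $\Q$ works in general (Example \ref{sharp}). The equivalent conditions can fail for surfaces over $\Q$ and for complex threefolds (Example \ref{twisted}).

The motive of a smooth projective variety is a Frobenius algebra object in the sense of Fu--Vial \cite{FV}, who showed that twisted derived equivalences of K3 surfaces preserve this structure up to isomorphism. We refine Theorem \ref{kawabe} in this direction too.

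\begin{thm}[= Theorem \ref{mult}]\label{Main3}
Let $k$ be perfect and $B$ a projective curve. If $\rho(X)=\rho(J)$, for instance if $k=\overline{k}$, then $h(X)\cong h(J)$ as Frobenius algebra objects of $\CHM(k,\Q)$. In particular, the rational Chow rings of $X$ and $J$ are isomorphic.
\end{thm}

For fibrations in abelian surfaces with multiple fibers, the analogue of Theorem \ref{kawabe} is false (Example \ref{kummer}). Twists by a connected group behave well in every relative dimension.

\begin{thm}[see Theorem \ref{twist}]\label{Main4}
Let $k$ be perfect and $B$ projective. Let a smooth separated commutative $B$-group scheme of finite type with connected fibers act on $Y\to B$. Let $X\to B$ be the twist of $Y$ by a representable torsor of finite order. If $X$ and $Y$ are smooth projective $k$-varieties, then $h(X)\cong h(Y)$ as algebra objects of $\CHM(k,\Q)$.
\end{thm}

For these twists, this lifts the cohomological comparison of \cite{Bai} to Chow motives and to Chow rings.

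We note two limits of these results. Theorems \ref{Main3} and \ref{Main4} are proved only with rational coefficients. Also, for $n\geq3$ the curve $E$ need not have a smooth projective minimal model with one-dimensional fibers, so the existence of $J$ is a hypothesis. Without it, and for $k$ perfect, conditions (a) and (b) still make $h(X/B)$ a direct summand of the motive of every smooth model of the Jacobian (Proposition \ref{summand}).

Let us outline the proof of Theorem \ref{Main1}. As in \cite{Kaw}, we begin with an invertible correspondence between the generic fibers and spread it out. Chow--K\"unneth decompositions are not available integrally or in higher dimension, so we use the lattices of fiber components instead. The Cayley--Hamilton theorem reduces invertibility to a question about these lattices. We then correct the correspondence by vertical cycles. This is possible once an isomorphism of discriminant groups lifts equivariantly to the weight lattices, which we check on affine Dynkin diagrams. Geometrically non-reduced components require a separate argument with Galois cohomology.

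\subsection{Organization}
Section 2 gives the invertibility criterion, for curves of any genus. Section 3 treats the generic fiber, and Section 4 the fibers in codimension one. Theorems \ref{Main1} and \ref{Main2} are proved in Section 5, Theorem \ref{Main3} in Section 6, and Theorem \ref{Main4} in Section 7. Section 8 contains the examples.

\subsection{Conventions and Terminology}
A variety is an integral quasi-projective $k$-scheme. Cycles and Chow groups have coefficients in the ring $\Lambda$ under discussion. We write $\CHM(B,\Lambda)$ for the category of relative Chow motives, defined as in \cite{CH}. The Picard number $\rho(X)$ is the rank of the group of divisors on $X$, over $k$, modulo numerical equivalence. The number of irreducible components of $X_\xi$, that is, of $G_\xi$-orbits on $I_\xi(X)$, is denoted by $c_\xi(X)$. The \textit{geometric multiplicity} of an integral curve over a field is its multiplicity after extension to an algebraic closure. It is $1$ if $p=0$, and a power of $p$ otherwise.

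\section{Correspondences}

\subsection{Relative correspondences}
Let $X,Y$ be smooth varieties of dimension $n$, projective over $B$. Put $\Corr(X,Y):=\CH_n(X\times_BY)$. For a $B$-scheme $T$ of finite type, $a\in\Corr(X,Y)$ defines
\[ a_*:\CH_i(T\times_BX)\to\CH_i(T\times_BY),\qquad z\mapsto p_{TY*}\,\delta_X^!(z\times a), \]
where $\delta_X^!$ is the refined Gysin map of the diagonal of $X$. Composition is $a\circ b:=a_*b$, and $\tr a$ denotes the transpose. By \cite[Ch.~6]{Ful}, $a_*$ is functorial in $a$. It commutes with proper push-forward and flat pull-back in $T$, and with \'etale base change on $B$.

An isomorphism $h(X/B)\cong h(Y/B)$ is the same as an invertible element of $\Corr(X,Y)$. If $B$ is projective, it pushes forward to an isomorphism $h(X)\cong h(Y)$. Define $\deg(a)\in\Lambda$ by $p_{X*}a=\deg(a)[X]$. Then
\begin{equation}\label{deg}
p_{T*}\circ a_*=\deg(a)\,p_{T*},\qquad \deg(a\circ b)=\deg(a)\deg(b).
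\end{equation}

In the rest of this section, $X,Y,Z$ are curve fibrations over $B$. Passing to the limit over the dense open subsets of $B$ gives a surjection, compatible with composition,
\[ \Corr(X,Y)\to\Corr_\eta(X,Y):=\CH_1(X_\eta\times_KY_\eta). \]
Elements of its kernel are called \textit{vertical}. For $\xi\in B^{(1)}$, let $V_\xi(X,Y)$ be the module of $2$-cycles on $X_\xi\times_\xi Y_\xi$. Since $X\times_BY\to B$ has two-dimensional fibers, we have:
\begin{itemize}
\item $V_\xi(X,Y)=\CH_n((X\times_BY)_D)$, where $D$ is the closure of $\xi$;
\item the vertical correspondences form the image of $\bigoplus_\xi V_\xi(X,Y)$;
\item removing a closed subset of codimension $\geq2$ from $B$ does not change $\Corr(X,Y)$.
\end{itemize}

\subsection{Lattices of fiber components}
Fix $\xi\in B^{(1)}$, and write $\kappa^s$ for a separable closure of $k(\xi)$ and $G=G_\xi$. Identify $I_\xi(X)$ with the set of reduced irreducible components of $X_\xi\otimes\kappa^s$. Let $L_\xi(X)$ be the free $\Lambda$-module on $I_\xi(X)$, and $F\in L_\xi(X)$ the class of the fiber. We write $(v,w)$ for intersection numbers on the regular surface obtained from $X$ over the strict henselization of $\OO_{B,\xi}$.

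Choose an \'etale neighborhood $(B',\xi')$ of $\xi$ over which all the fiber components in question are geometrically irreducible. Then $L_\xi(X)=\CH_{n-1}(D'\times_BX)$, where $D'$ is the closure of $\xi'$. So $a\in\Corr(X,Y)$ induces, functorially, a $G$-linear map
\[ a_\xi:L_\xi(X)\to L_\xi(Y). \]

\textbf{For the rest of this section, $\Lambda$ is a subring of $\Q$.} For components $x$ and $y$, the scheme $x\times_{\kappa^s}y$ is irreducible. Its multiplicity divides the product of the geometric multiplicities of $x$ and $y$. Identifying its cycle with $x\otimes y$, we get
\begin{equation}\label{V}
(L_\xi(X)\otimes L_\xi(Y))^G\subset V_\xi(X,Y)\subset (L_\xi(X)\otimes L_\xi(Y))^G_\Q.
\end{equation}
The first inclusion is an equality if all the geometric multiplicities are units of $\Lambda$.

\begin{lem}\label{formulas}
Let $a\in\Corr(X,Y)$.
\begin{enumerate}
\item $(a_\xi v,w)=(v,(\tr a)_\xi w)$ for $v\in L_\xi(X)$ and $w\in L_\xi(Y)$.
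\item Let $\nu=\sum x_i\otimes y_i\in V_\xi(X,Y)$. Then $\nu$ sends $v$ to $\sum(v,x_i)y_i$, whether $v$ is an element of $L_\xi(X)$ or a divisor on $X$. Moreover $\nu_\zeta=0$ for $\zeta\in B^{(1)}$, $\zeta\neq\xi$.
\item For $\nu\in V_\xi(Z,X)$, the element $(1\otimes a_\xi)\nu$ lies in $V_\xi(Z,Y)$ and represents $a\circ\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
The formulas can be computed in groups of top-dimensional cycles over $D$. These groups are torsion free. So we may tensor with $\Q$, replace $B$ by $B'$, and shrink it around $\xi$. Then an element $v$ of $L_\xi(X)$ is a Cartier divisor on $X$, and $a_*v=p_{Y*}(p_X^*v\cdot a)$ by \cite[\S8.1]{Ful}.

Both sides of (1) are the coefficient of $[D]$ in the push-forward to $D$ of $p_X^*v\cdot p_Y^*w\cdot a$. In (2), intersecting $x\times y$ with $p_X^*v$ gives the product of $y$ with a zero-cycle of degree $(v,x)$ on $x$. The last assertion of (2) follows by removing $D$ from $B$.

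For (3), apply $a_*$ with $T=Z_D$. Let $\overline{z}\subset Z_D$ be the closure of a component $z$; we may assume it is flat over $D$. The cycle $z\otimes x$ is obtained from $x$ by flat pull-back along $\overline{z}\to D$ and push-forward along $\overline{z}\subset Z_D$. Both operations commute with $a_*$.
\end{proof}

\subsection{Extending isomorphisms of generic fibers}

\begin{definition}
An element $\alpha\in\Corr_\eta(X,Y)$ is \textit{good at $\xi$} if it has a lift $a\in\Corr(X,Y)$ such that $a_\xi$ is bijective.
\end{definition}

\begin{prop}\label{criterion}
Let $\alpha\in\Corr_\eta(X,Y)$ be invertible. If $\alpha$ and $\alpha^{-1}$ are good at every $\xi\in B^{(1)}$, then $\alpha$ has an invertible lift.
\end{prop}
\begin{proof}
Choose lifts $a$ and $b$ of $\alpha$ and $\alpha^{-1}$. There is a finite set $\Sigma\subset B^{(1)}$ such that $ba-1$ and $ab-1$ come from $\bigoplus_{\xi\in\Sigma}V_\xi$. Two lifts differ by a vertical correspondence, and only its part over $\xi$ affects $a_\xi$. So, after adding elements of $\bigoplus_{\xi\in\Sigma}V_\xi$ to $a$ and $b$, the maps $a_\xi$ and $b_\xi$ are bijective for all $\xi\in\Sigma$. By Lemma \ref{formulas} (3) and its transpose, $ba-1$ and $ab-1$ still come from $\bigoplus_{\xi\in\Sigma}V_\xi$.

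Put $u=ba$, and let $\chi$ be the characteristic polynomial of $u$ on $\bigoplus_{\xi\in\Sigma}L_\xi(X)$. Then $\chi(u)$ kills this module, so Lemma \ref{formulas} (3) gives
\[ \chi(u)\circ(u-1)=0\quad\text{in}\quad\Corr(X,X). \]
The constant term $-\chi(0)$ is a unit of $\Lambda$, so $ba$ is invertible. The same holds for $ab$. Hence $a$ is invertible.
\end{proof}

Assume now that $X_\eta$ has a zero-cycle of degree $1$ with coefficients in $\Lambda$. Its closure is a divisor $\theta$ with $(\theta,F)=1$. We get a decomposition of $G$-modules
\[ L_\xi(X)=\Lambda F\oplus Q_\xi(X),\qquad Q_\xi(X):=\{v\mid(\theta,v)=0\}\cong L_\xi(X)/\Lambda F. \]
By Zariski's lemma \cite[Thm.~9.1.23]{Liu}, $\Lambda F$ is the radical of the intersection form, and $Q_\xi(X)$ is negative definite. Let $Q_\xi^\vee(X)\subset Q_\xi(X)_\Q$ be the dual $\Lambda$-lattice, and put
\[ \Phi_\xi(X):=Q_\xi^\vee(X)/Q_\xi(X). \]
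Make the same assumption on $Y$. By Lemma \ref{formulas} (1), each $a_\xi$ preserves the radicals, and induces compatible maps on $Q_\xi$, $Q_\xi^\vee$ and $\Phi_\xi$.

\begin{lem}\label{correction}
Let $\alpha\in\Corr_\eta(X,Y)$ be invertible. Assume that the components of $X_\xi$ and $Y_\xi$ have geometric multiplicities invertible in $\Lambda$. Assume also that every $G$-isomorphism $\Phi_\xi(X)\to\Phi_\xi(Y)$ is induced by a $G$-isomorphism $Q_\xi^\vee(X)\to Q_\xi^\vee(Y)$. Then $\alpha$ and $\alpha^{-1}$ are good at $\xi$.
\end{lem}
\begin{proof}
The hypotheses are symmetric, so it is enough to treat $\alpha$. By (\ref{V}) and Lemma \ref{formulas} (2), a vertical correspondence kills $F$ and sends $Q_\xi^\vee$ into $Q_\xi$. Hence any lift $a$ of $\alpha$ induces isomorphisms on $\Lambda F$ and on $\Phi_\xi$.

Let $\psi:Q_\xi^\vee(X)\to Q_\xi^\vee(Y)$ be a $G$-isomorphism inducing the same map on $\Phi_\xi$ as $a$. It carries $Q_\xi(X)$ onto $Q_\xi(Y)$, and
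\[ \nu:=\psi-a_\xi\in\mathrm{Hom}_G(Q_\xi^\vee(X),Q_\xi(Y))=(Q_\xi(X)\otimes Q_\xi(Y))^G\subset V_\xi(X,Y). \]
The lift $a+\nu$ is bijective on $\Lambda F$ and acts as $\psi$ on $L_\xi(X)/\Lambda F$.
\end{proof}

Finally, take $\Lambda=\Q$. Let $\epsilon_\xi\in(Q_\xi(X)\otimes Q_\xi(X))^G$ be the inverse of the intersection form. It vanishes for almost all $\xi$. Put
\[ \epsilon_X:=\sum_\xi\epsilon_\xi,\qquad P_X:=1-\epsilon_X. \]
By Lemma \ref{formulas}, $\epsilon_X$ acts on $L_\xi(X)$ as the projection onto $Q_\xi(X)$, and it is a symmetric projector. This is the usual way to split off fiber components; compare \cite{dCM}.

\begin{prop}\label{picard}
Let $\Lambda=\Q$, and let $a$ lift an invertible element of $\Corr_\eta(X,Y)$.
\begin{enumerate}
\item $P_YaP_X$ is an isomorphism from the image of $P_X$ to the image of $P_Y$.
\item If $B$ is projective, then $\rho(Y)-\rho(X)=\sum_{\xi\in B^{(1)}}(c_\xi(Y)-c_\xi(X))$.
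\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\nu\in\Corr(X,X)$ be vertical. By Lemma \ref{formulas}, $P_X\nu P_X$ is a linear combination of the cycles $F\otimes F$ over various $\xi$, and so has square zero. Let $b$ lift the generic inverse. Then both composites of $P_YaP_X$ and $P_XbP_Y$ differ from the identity by elements of square zero.

(2) On divisor classes, $\epsilon_X$ is a projection onto $\bigoplus_\xi Q_\xi(X)^{G_\xi}$, by Lemma \ref{formulas} (2). A numerically trivial divisor has degree $0$ on each component of each $X_\xi$, by specialization to closed fibers. Since the forms on the $Q_\xi(X)$ are definite, the above sum injects modulo numerical equivalence. So $\epsilon_X$ contributes $\sum_\xi(c_\xi(X)-1)$ to $\rho(X)$. By (1), $P_X$ and $P_Y$ contribute equally to $\rho(X)$ and $\rho(Y)$.
\end{proof}

\section{Chow motives of genus one curves}

In Sections 3--6, $f:X\to B$ is a minimal genus $1$ fibration of index $d$, and $j:J\to B$ is a Jacobian fibration of $f$.

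We recall some standard facts; see \cite[\S5.2]{Kaw}. The smooth locus of $X_\eta$ is the $E$-torsor $\Pic^1_{X_\eta/K}$. Its class is killed by $d$, and $X_\eta\cong J_\eta$ if the class is trivial. Also $\Pic^0_{J_\eta/K}\cong E$. If $f$ is quasi-elliptic, then $p\in\{2,3\}$, the geometric generic fiber is a cuspidal cubic, and $E$ is a form of $\mathbb{G}_a$. In that case the class is also killed by $p$, so it is trivial when $p\nmid d$.

The following is an integral form of the genus $1$ case of \cite[Thm.~1.6]{Kaw}.

\begin{prop}\label{generic}
Let $\Lambda=\Z[1/d]$. There is an invertible $\alpha\in\Corr_\eta(X,J)$. If $p\nmid d$, it can be chosen so that $\alpha$ and $\alpha^{-1}$ are good at every $\xi$ for which $f$ has a section over the henselization of $\OO_{B,\xi}$.
\end{prop}
\begin{proof}
\textbf{The elliptic case.} Let $\theta$ be a $\Lambda$-divisor of degree $1$ on $X_\eta$. Put
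\[ \alpha:=\mu^*\theta,\qquad \mu:X_\eta\times E\to X_\eta,\quad (x,y)\mapsto x-y. \]
Let $K'/K$ be an extension with $X_\eta(K')\neq\emptyset$, and identify the torsors $X_{K'}$ and $E_{K'}$. Write $\theta=[0]+z$ with $\deg z=0$. By the theorem of the square,
\begin{equation}\label{unip}
\alpha_{K'}=1+N,\qquad N:=z\times E-E\times z.
\end{equation}
We have $\tr N=-N$, and $N^2=0$ because $\deg z=0$. So $\tr\alpha$ is inverse to $\alpha$ over $K'$. Taking norms, $\tr\alpha\,\alpha-1$ and $\alpha\,\tr\alpha-1$ are killed by the degree of every closed point of $X_\eta$. These degrees generate the unit ideal of $\Lambda$. Thus $\alpha^{-1}=\tr\alpha$.

Suppose that $f$ has a section over the henselization at $\xi$. Then it has one over an \'etale neighborhood $(B',\xi')$ with $k(\xi')=k(\xi)$. Minimal regular models are unique, so after shrinking $B'$ we may identify $X_{B'}$ with $J_{B'}$. Let $\overline{z}$ be the closure of $z$. By (\ref{unip}), $\alpha$ has over $B'$ the lift
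\[ a'=1+\overline{z}\times_{B'}J_{B'}-J_{B'}\times_{B'}\overline{z}. \]
It acts on $L_\xi$ by $v\mapsto v+(\overline{z},v)F$. This is bijective, since $(\overline{z},F)=0$.

Let $a$ be a lift of $\alpha$ over $B$. Then $a'-a$ is vertical over $B'$. Its part $\nu$ over $\xi'$ lies in $V_{\xi'}=V_\xi$. So $a+\nu$ is a lift over $B$ which is bijective on $L_\xi$. For $\alpha^{-1}$, replace $z$ by $-z$.

\textbf{The quasi-elliptic case.} If $p\nmid d$, let $\alpha$ be the graph of an isomorphism $X_\eta\cong J_\eta$. This isomorphism extends over every $\OO_{B,\xi}$, so $\alpha^{\pm1}$ is good everywhere.

Let $p\mid d$, and let $Z,Z'\in\{X,J\}$. Over a finite purely inseparable extension $K'/K$, normalization gives a finite universal homeomorphism $(\PP^1\times\PP^1)_{K'}\to Z_\eta\times Z'_\eta$. Since $p$ is invertible, push-forward of cycles along it is surjective. Let $\theta_Z$ be the cusp of $Z_\eta$ divided by its degree. Then $\Corr_\eta(Z,Z')$ is generated by $\theta_Z\times Z'_\eta$ and $Z_\eta\times\theta_{Z'}$. Hence
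\[ \Corr_\eta(Z,Z')\to\Lambda\times\Lambda,\qquad \beta\mapsto(\deg\beta,\deg\tr\beta) \]
is bijective. It respects composition by (\ref{deg}). Take for $\alpha$ the preimage of $(1,1)$.
\end{proof}

\section{Genus one fibrations and Jacobian fibrations}

In this section we fix $\xi\in B^{(1)}$ and drop it from the notation $I_\xi,Q_\xi,\Phi_\xi,G_\xi$.

\subsection{Dynkin diagrams}
Let $Z$ be $X$ or $J$, and write $F=\sum_{i=0}^{l}m_iC_i$ over $\kappa^s$. Assume $l\geq1$. Let $e_i$ be the geometric multiplicity of $C_i$. The degree $r_i:=[H^0(C_i,\OO):\kappa^s]$ divides $e_i$. By minimality and adjunction, $C_i$ is a conic over $H^0(C_i,\OO)$, and $(C_i,C_i)=-2r_i$.

Thus $A_{ij}:=-(C_i,C_j)/r_i$ is an indecomposable generalized Cartan matrix with the positive null vector $(m_i)$. So it is of affine type. The list in \cite[Thm.~4.8]{Kac} gives two cases.
\begin{enumerate}
\item[(S)] All $r_i$ are equal. The diagram is $\widetilde A_l$, $\widetilde D_l$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. Call a vertex \textit{special} if $m_i$ is minimal. Deleting a special vertex leaves the finite diagram. Its weight lattice modulo its root lattice has order $l+1$, $4$, $3$, $2$, $1$, respectively. This group is cyclic, except for $D_l$ with $l$ even.
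\item[(N)] The $r_i$ are not all equal. The underlying graph is a tree, and the diagram has at most two automorphisms. On each edge, $A_{ij}=-1$ or $A_{ji}=-1$. Deleting a suitable vertex leaves $F_4$ or $G_2$, of determinant $1$, or else $p=2$ and it leaves $A_1$, $B_l$ or $C_l$, of determinant $2$. So the intersection matrix has an $l\times l$ minor which is, up to sign, a power of $p$.
\end{enumerate}
In $I(J)$, the group $G$ fixes the component of multiplicity one which meets the zero section. Therefore either $G$ acts on $I(J)$ through a group of order $\leq2$, or the diagram is $\widetilde D_4$ and $G$ acts through $\Z/3$ or $S_3$, with orbits of sizes $3,1,1$.

\begin{lem}\label{orbits}
If every open subgroup of $G$ has as many orbits on $I(X)$ as on $I(J)$, then $I(X)\cong I(J)$ as $G$-sets.
\end{lem}
\begin{proof}
The two sets have the same cardinality, and the two actions have the same kernel. Replace $G$ by its quotient by this kernel. If $|G|\leq3$, a $G$-set is determined by its cardinality and its number of orbits. If $G=S_3$, there is only one faithful $G$-set with five elements and three orbits.
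\end{proof}

\begin{prop}\label{lifting}
Let $\Lambda=\Z[1/d]$. Assume that $I(X)\cong I(J)$ as $G$-sets, and that all components of $X_\xi$ and $J_\xi$ have geometric multiplicity invertible in $\Lambda$. Then every $G$-isomorphism $\phi:\Phi(X)\to\Phi(J)$ is induced by a $G$-isomorphism $Q^\vee(X)\to Q^\vee(J)$.
\end{prop}
\begin{proof}
We may assume $l\geq1$, and that $G$ acts faithfully. In case (N), $p$ is invertible and $\Phi=0$. In case (S), the $r_i$ and $\gcd(m_i)$ are invertible, so $Q\subset Q^\vee$ are the root and weight lattices tensored with $\Lambda$. If $G$ fixes a special vertex, it acts on them by automorphisms of the finite diagram.

We shall use the following fact. For $s<r$ and $N\geq1$, the group $\mathrm{SL}_r(\Z)$ is transitive on the surjections $\Z^r\to(\Z/N)^s$. Indeed, it maps onto $\mathrm{SL}_r(\Z/N)$.

\textbf{Case 1: $G=1$.} If $l=1$, then $|\Phi|\leq2$ and any isomorphism of the lattices induces $\phi$. If $l\geq2$, then $\Phi\cong(\Z/N)^s$ with $s<l$, and the fact applies.

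\textbf{Case 2: $3$ divides $|G|$.} The diagram of $X$ has five vertices and an automorphism of order $3$. So it is $\widetilde D_4$, and $G$ fixes a special vertex. The isomorphism of the three-element orbits identifies the lattices of $X$ and $J$. If $\Phi=0$, we are done. Otherwise $\mathrm{Aut}(D_4)\to\mathrm{Aut}(\Phi)$ is bijective. Hence $\phi$ comes from a diagram automorphism, which must commute with $G$.

\textbf{Case 3: $|G|=2$ and $\Phi=0$.} We have $Q(X)\oplus\Lambda\cong Q(J)\oplus\Lambda$. A $\Lambda[G]$-lattice is a sum of copies of the trivial, sign and regular lattices. It is therefore determined by the ranks of its two eigenspaces and by $H^1(G,-)$. So $Q(X)\cong Q(J)$, and $Q=Q^\vee$.

\textbf{Case 4: $|G|=2$ and $\Phi\neq0$.} Both fibers are in case (S). Let $s$ be the number of orbits of size two. The possible involutions are as follows.
\[
\begin{array}{c|cccc}
 & \widetilde A_l & \widetilde D_l & \widetilde E_6 & \widetilde E_7\\ \hline
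s,\ \text{some special vertex fixed} & \lfloor l/2\rfloor & 1 & 2 & -\\
s,\ \text{no special vertex fixed} & (l+1)/2\ \ (l\text{ odd}) & 2\ \text{or}\ \lfloor(l+1)/2\rfloor & - & 3
\end{array}
\]
The involution of $I(J)$ is in the first row.

Since $\Phi(X)\cong\Phi(J)\neq0$, the two orders listed in (S) have the same nontrivial $q$-part for some prime $q$. If the diagrams were different, they would thus be $\widetilde A_l$ and $\widetilde D_l$ with $l\equiv3\pmod 8$ and $l\geq11$. The table shows that the values of $s$ would then differ. So the diagrams agree. The table now shows that $G$ fixes a special vertex of $I(X)$ as well. Hence we may identify the lattices of $X$ and $J$, and view $\phi$ as a $G$-automorphism of $\Phi$.

For $D_l$, $E_6$, $A_2$ and $A_3$, the only $G$-automorphisms of $\Phi$ are the two elements of $G$, and these lift. It remains to treat $A_l$ with $l\geq4$. Here $\Phi=\Z/N$ with $N\mid l+1$, and $\phi$ is multiplication by a unit $u$. The fundamental weight $\omega_i$ maps to $i$, and $G$ exchanges $\omega_i$ and $\omega_{l+1-i}$. So $Q^\vee$ is the free $\Lambda[G]$-module on $\omega_1,\dots,\omega_s$, plus $\Lambda\omega_{(l+1)/2}$ if $l$ is odd.

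Since $s\geq2$, some matrix in $\mathrm{SL}_s(\Z)$ carries $(1,\dots,s)$ to $u\cdot(1,\dots,s)$ modulo $N$. Use this matrix on the free part and the identity on $\omega_{(l+1)/2}$. The class of $\omega_{(l+1)/2}$ has order $\leq2$, so it is fixed by $u$. This gives the required lift.
\end{proof}

\subsection{Geometrically non-reduced components}
The next result covers the fibers to which the multiplicity hypothesis above does not apply.

\begin{prop}\label{nonreduced}
Assume $p>0$ and $p\nmid d$. If some component of $X_\xi$ or $J_\xi$ has geometric multiplicity $>1$, then $f$ has a section over the henselization of $\OO_{B,\xi}$.
\end{prop}
\begin{proof}
We may assume that $f$ is elliptic, since otherwise $X_\eta(K)\neq\emptyset$. Let $K^h\subset K^{sh}$ be the fraction fields of the henselization and the strict henselization. Let $Z$ be whichever of $X,J$ has the given component, taken over the strict henselization. Fix a prime $q\neq p$.

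\textbf{Step 1: $\Pic(Z)[q]=0$, and the intersection matrix has rank $l$ modulo $q$.} Some divisor on $Z$ has degree prime to $p$ on $F$. The degree of any line bundle on $C_i$ is divisible by $e_i$ \cite[Cor.~9.1/8]{BLR}. Hence some $e_i$ equals $1$, and in particular $l\geq1$.

In case (N), adjacent components meet in a single point. Indeed, $(C_i,C_j)=r_i$ for one of the two orderings, and every closed point of $C_i$ has degree $\geq r_i$.

In case (S), all $r_i$ equal $1$. A component with $e_i>1$ is then a conic which is geometrically a double line, so $e_i=p=2$. All its local intersection numbers with other components are even. Thus the diagram is $\widetilde A_1$, the two components meet in a single point, and $-2$ is a $1\times1$ minor.

In both cases the rank is as claimed. Moreover, the reduced geometric fiber is a tree of projective lines, so it is simply connected. By proper base change, $H^1(Z,\mu_q)=0$. This gives $\Pic(Z)[q]=0$.

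\textbf{Step 2: $E(K^{sh})[q]=0$.} The absolute Galois group $\Gamma$ of $K^{sh}$ is an extension of $\prod_{\ell\neq p}\Z_\ell$ by a pro-$p$ group. So $\mathrm{Br}(K^{sh})[q]=0$, and a point of $E(K^{sh})[q]$ comes from a line bundle $\mathcal L$ on $Z$. We have $\mathcal L^q\cong\OO(v)$ with $v$ vertical. Modulo $q$, the divisor $v$ lies in the kernel of the intersection matrix. By Step 1, this kernel is spanned by $F/m$, where $m=\gcd(m_i)$.

A rational function with vertical divisor belongs to $K^{sh}$, so $\OO(F/m)$ has exact order $m$. Hence $q\nmid m$, and we can write $v=cF+qw$ with $c\in\Z$ and $w$ vertical. Then $\mathcal L(-w)\in\Pic(Z)[q]=0$, so our point is zero.

\textbf{Step 3: the torsor is trivial over $K^h$.} By Step 2, $H^0(\Gamma,E[d])=0$. For a finite module of order prime to $p$, the groups $H^0(\Gamma,-)$ and $H^1(\Gamma,-)$ have the same order, by the structure of $\Gamma$. So $H^1(\Gamma,E[d])=0$, and inflation--restriction gives $H^1(K^h,E[d])=0$. This group maps onto $H^1(K^h,E)[d]$, which contains the class of $X_\eta$.
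\end{proof}

\subsection{Perfect residue fields}

\begin{prop}\label{type}
If $k(\xi)$ is perfect, the geometric fibers of $X$ and $J$ over $\xi$ have the same intersection matrix, up to reordering the components.
\end{prop}
\begin{proof}
We pass to the completed strict henselization $R=\kappa^s[[t]]$. In this proof $K$ denotes its fraction field. In the elliptic case, the assertion is contained in \cite[Thm.~6.6]{LLR}: if the Jacobian has Kodaira type $T$, then a torsor of order $m$ has type $mT$. We reduce the quasi-elliptic case to this one by perturbing equations.

\textbf{Step 1.} Let $S$ be $\PP^2_R$ or $(\PP^1\times\PP^1)_R$, and let $\{g=0\}\subset S_K$ be a regular integral curve. We claim that if $g'$ is $t$-adically close to $g$, then $\{g=0\}$ and $\{g'=0\}$ have proper regular models with isomorphic special fibers.

Scale $g$ so that it defines the closure of the curve in $S$. Apply embedded resolution of two-dimensional subschemes of regular excellent schemes \cite[Thm.~1.4]{CJS}. It gives a projective morphism $\sigma:S'\to S$, an isomorphism over $K$, such that $S'$ and the strict transform $Y$ are regular. Write $\mathrm{div}(\sigma^*g)=Y+W$. Then $0\leq W\leq\mathrm{div}(t^N)$ for some $N$.

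If $g'\equiv g\pmod{t^{N+2}}$, then $Y':=\mathrm{div}(\sigma^*g')-W$ is an effective Cartier divisor which agrees with $Y$ modulo $t^2$. So $Y'$ has the same special fiber as $Y$, and it is flat over $R$. At each of its closed points, its equation is not in the square of the maximal ideal. Hence $Y'$ is regular, which proves the claim.

The special fiber determines the intersection matrix and the arithmetic genera of the components. These data determine the corresponding data after contracting a $(-1)$-curve. So, for genus $1$ curves, the two minimal models have the same intersection matrix.

\textbf{Step 2.} Let $X_K$ be quasi-elliptic. Its class is killed by $p$, and $\mathrm{Br}(K)=0$. So the line bundles of degree $p$ on $X_K$ form a nonempty torsor under the infinite group $E(K)$. If $p=3$, one of them embeds $X_K$ as a plane cubic. If $p=2$, two distinct ones map $X_K$ birationally onto a curve of bidegree $(2,2)$. This map is an isomorphism, since both curves have arithmetic genus $1$.

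Write $X_K=\{g=0\}$, and let $\{h=0\}$ be a smooth curve in the same linear system. Put $X_s:=\{g+sh=0\}$. This curve is smooth for all but finitely many $s\in K$. Over a Zariski neighborhood of $s=0$, the $X_s$ form a flat family of geometrically integral genus $1$ curves. Its compactified Jacobian commutes with base change, and is \'etale locally isomorphic to the family \cite[\S8]{AK}. It has a section in its smooth locus, so it has a Weierstrass equation $w_s$ with coefficients in $K[s]_{(s)}$. The curve $\{w_0=0\}$ is $J_K$.

Take $s\neq0$ sufficiently close to $0$. Step 1 applies to $g,\,g+sh$ and to $w_0,\,w_s$. The result follows from the elliptic case for $X_s$.
\end{proof}

The chamber argument below is the one which compares the rank of a reductive group with that of its quasi-split inner form.

\begin{prop}\label{chamber}
If $k(\xi)$ is perfect, then $c_\xi(X)\leq c_\xi(J)$. In case of equality, there is a $G$-equivariant isometry $Q(X)_\Q\cong Q(J)_\Q$, and $I(X)\cong I(J)$ as $G$-sets.
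\end{prop}
\begin{proof}
By Proposition \ref{type}, we may assume that both fibers are reducible, in case (S), with the same diagram. The quotients of $\Z^{I(X)}$ and $\Z^{I(J)}$ by their radicals are then copies of one root lattice $M$. Its orthogonal group is $W\rtimes A$, where $W$ is the Weyl group and $A$ is the automorphism group of the finite diagram. On $M^\vee/M$, the group $W$ acts trivially and $A$ acts faithfully. Let $\sigma_X,\sigma_J:G\to W\rtimes A$ be the two actions.

Consider a proper flat regular curve over a discrete valuation ring with perfect residue field, with geometrically irreducible generic fiber. By Raynaud's theorem, the discriminant group of its fiber lattice is, as a Galois module, the component group of the N\'eron model of the Jacobian (\cite[Thm.~9.6/1]{BLR}, \cite[Thm.~1.1]{BL}). So $\sigma_X$ and $\sigma_J$ give isomorphic $G$-modules $M^\vee/M$.

If $|A|\leq2$, it follows that $\sigma_X\equiv\sigma_J\pmod W$. For $D_4$ we have $A=\mathrm{Aut}(M^\vee/M)$, and the same holds after changing the identification of the lattices.

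The action $\sigma_J$ permutes a base of the root system, so it preserves a closed Weyl chamber in $M_\Q$. Let $V_X,V_J\subset M_\Q$ be the fixed spaces. For $v\in V_X$, the orbit $Wv$ is stable under $\sigma_J$. Its unique point in the chamber therefore lies in $V_J$. Thus $V_X\subset\bigcup_{w\in W}w^{-1}V_J$, and so $wV_X\subset V_J$ for some $w$. This gives
\[ c_\xi(X)=1+\dim V_X\leq1+\dim V_J=c_\xi(J). \]

Suppose that equality holds. For $g\in G$, the element $w\sigma_X(g)w^{-1}\sigma_J(g)^{-1}$ of $W$ fixes $V_J$ pointwise. But $V_J$ contains the sum of the positive roots, whose stabilizer in $W$ is trivial. Hence $w$ is an equivariant isometry. The rational permutation representations on $I(X)$ and $I(J)$ are then isomorphic, and Lemma \ref{orbits} applies.
\end{proof}

\section{Chow motives of genus one fibrations}

\begin{thm}\label{relative}
Let $\Lambda$ be a nonzero commutative ring. Then $h(X/B)\cong h(J/B)$ in $\CHM(B,\Lambda)$ if and only if \textup{(a)} $d\in\Lambda^\times$, and \textup{(b)} $I_\xi(X)\cong I_\xi(J)$ as $G_\xi$-sets for every $\xi\in B^{(1)}$.
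\end{thm}
\begin{proof}
\textbf{Necessity.} Let $b\in\Corr(J,X)$ be invertible. By (\ref{deg}), $\deg(b)$ is a unit, and $b$ sends the origin of $J_\eta$ to a zero-cycle of degree $\deg(b)$ on $X_\eta$. This degree lies in $d\Lambda$, which proves (a).

Next, $b_\xi:L_\xi(J)\to L_\xi(X)$ is an isomorphism of $G_\xi$-modules. For an open subgroup $H$, the $H$-invariants of a permutation module are free, of rank equal to the number of $H$-orbits. So (b) follows from Lemma \ref{orbits}.

\textbf{Sufficiency.} By extension of coefficients, we may take $\Lambda=\Z[1/d]$. Let $\alpha$ be as in Proposition \ref{generic}, and let $\xi\in B^{(1)}$. If all components of $X_\xi$ and $J_\xi$ have invertible geometric multiplicity, then $\alpha^{\pm1}$ is good at $\xi$ by Proposition \ref{lifting} and Lemma \ref{correction}. If not, then $p>0$ and $p\nmid d$, and $\alpha^{\pm1}$ is good at $\xi$ by Propositions \ref{nonreduced} and \ref{generic}. By Proposition \ref{criterion}, $\alpha$ has an invertible lift.
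\end{proof}

\begin{thm}\label{absolute}
Let $B$ be projective, and assume that $p=0$, or that $k$ is perfect and $n=2$. Then $\rho(X)\leq\rho(J)$, and conditions \textup{(1)--(4)} of Theorem \ref{Main2} are equivalent. They hold if $n=2$ and $k=\overline{k}$.
\end{thm}
\begin{proof}
All the fields $k(\xi)$ are perfect. By Propositions \ref{generic} and \ref{picard},
\begin{equation}\label{rho}
\rho(J)-\rho(X)=\sum_{\xi\in B^{(1)}}(c_\xi(J)-c_\xi(X)).
\end{equation}
Every term is $\geq0$ by Proposition \ref{chamber}. If $\rho(X)=\rho(J)$, every term vanishes, and the same proposition gives condition (b). So (1) implies (4) by Theorem \ref{relative}. The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ are formal. If $n=2$ and $k=\overline{k}$, all $G_\xi$ are trivial, and (b) follows from Proposition \ref{type}.
\end{proof}

Condition (b) only involves the minimal regular models of $J_\eta$ over the rings $\OO_{B,\xi}$. So it makes sense even when no Jacobian fibration exists over all of $B$.

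\begin{prop}\label{summand}
Let $k$ be perfect, and let $f:X\to B$ be a minimal genus $1$ fibration satisfying \textup{(a)} and \textup{(b)}. Let $Y$ be any smooth variety, projective over $B$, whose generic fiber is the regular compactification of $E$. Then $h(X/B)$ is a direct summand of $h(Y/B)$ in $\CHM(B,\Lambda)$.
\end{prop}
\begin{proof}
Contract the exceptional curves in the finitely many non-minimal fibers of $Y$ over $B^{(1)}$, and spread out. Over an open set $U\subset B$ with complement of codimension $\geq2$, this gives a birational morphism from $Y_U$ to a Jacobian fibration $J_U$ of $X_U$. Thus $h(J_U/U)$ is a summand of $h(Y_U/U)$. By Theorem \ref{relative}, so is $h(X_U/U)$.

Taking closures, we get $a\in\Corr(X,Y)$ and $b\in\Corr(Y,X)$ with $ba=1$ over $U$. Restriction to $U$ is injective on $\Corr(X,X)$ by \S2.1. Hence $ba=1$.
\end{proof}

\section{Multiplicative structure for surfaces}

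Here $\Lambda=\Q$, the field $k$ is perfect, and $B$ is a projective curve. Let $X^r_B$ be the $r$-fold fiber product, and $\Delta^r_X\in\CH_2(X^r_B)$ the class of its small diagonal. A correspondence $a\in\Corr(X,J)$ acts on each factor, and these actions commute. So it defines $a^{\otimes r}:\CH_2(X^r_B)\to\CH_2(J^r_B)$. We call $a$ \textit{multiplicative} if it is invertible and
\begin{equation}\label{diagonals}
a^{\otimes r}\Delta^r_X=\Delta^r_J\qquad(r=1,2,3).
\end{equation}
For $r=2$ this says $a\circ\tr a=1$. After push-forward to the absolute products, these identities say that $a$ respects the unit, the Poincar\'e pairing and the product. Thus $a$ gives an isomorphism of Frobenius algebra objects \cite[\S2]{FV}.

\begin{thm}\label{mult}
If $\rho(X)=\rho(J)$, there is a multiplicative $a\in\Corr(X,J)$.
\end{thm}
\begin{proof}
\textbf{Step 1. Construction over an open set.} We find a dense open $U\subset B$ and a multiplicative correspondence $a_U$ over $U$ with two properties. The geometric fibers of $f$ and $j$ over $U$ are irreducible. The geometric fibers of $j$ outside $U$ are unions of rational curves.

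Let $f$ be elliptic, and let $U$ be the locus over which $j$ is smooth. The two properties hold by Proposition \ref{type} and the classification of singular fibers. As in \cite{BKL}, a divisor $D$ of degree $d$ on $X_\eta$ gives a morphism $\pi:X_\eta\to E$, $x\mapsto dx-D$, of degree $d^2$. It extends to $\pi:X_U\to J_U$, because $X_U$ is regular and the fibers of $J_U$ contain no rational curves.

Consider the graphs $\Gamma_\pi$ and $\Gamma_{[d]}$, where $[d]:J_U\to J_U$ is multiplication by $d$. Over $\overline{K}$ both maps are isogenies, and isogenies induce isomorphisms of rational motives. So both graphs are generically invertible, with inverse $d^{-2}$ times the transpose. Over $U$ we have $P_X=1$ and $P_J=1$. Hence both graphs are invertible over $U$, by Proposition \ref{picard} (1). Both send the small diagonals to $d^2\Delta^r_J$. Therefore
\[ a_U:=\Gamma_{[d]}^{-1}\circ\Gamma_\pi \]
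is multiplicative.

Let $f$ be quasi-elliptic. Take the invertible $\alpha$ with $\deg\alpha=\deg\tr\alpha=1$ from the proof of Proposition \ref{generic}. Comparing $J_\eta^r$ with $(\PP^1)^r$ as in that proof, we see that a class in $\CH_1(J^r_\eta)$ is determined by its $r$ projections to $J_\eta$. So (\ref{deg}) gives (\ref{diagonals}) over $\eta$, and hence over a small enough $U$. In this case all geometric fibers of $j$ are unions of rational curves.

\textbf{Step 2. Extension as an isometry.} Put $\Sigma=B\setminus U$. By (\ref{rho}) and Proposition \ref{chamber}, there is an equivariant isometry $Q_c(X)\to Q_c(J)$ for each $c\in\Sigma$. Regard it as an element of $(Q_c(X)\otimes Q_c(J))^{G_c}$, and let $\nu$ be the sum of these elements. By Lemma \ref{formulas},
\[ \nu=\epsilon_J\nu\epsilon_X,\qquad\nu\,\tr\nu=\epsilon_J,\qquad\tr\nu\,\nu=\epsilon_X. \]
Let $a_0\in\Corr(X,J)$ extend $a_U$, and put $a_1:=P_Ja_0P_X+\nu$. It is invertible by Proposition \ref{picard} (1), and
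\[ a_1\,\tr a_1=1+N,\qquad N:=P_J(a_0P_X\tr a_0-1)P_J. \]
The expression in parentheses vanishes over $U$. So $N$ is a combination of the cycles $F\otimes F$ over $\Sigma$. In particular, $\tr N=N$ and $N^2=0$.

Put $a:=(1-N/2)a_1$. Then $a$ is invertible, $a|_U=a_U$, and $a\,\tr a=1$. This is (\ref{diagonals}) for $r=2$. The case $r=1$ can be checked over $U$. Since $\tr a=a^{-1}$ sends $[J]$ to $[X]$, we also have $\deg(a)=1$.

\textbf{Step 3. The third diagonal.} Put $\gamma:=a^{\otimes3}\Delta^3_X-\Delta^3_J$. To prove $\gamma=0$, we may extend scalars to $\overline{k}$. Since $\gamma$ vanishes over $U$, it comes from $\bigoplus_{c\in\Sigma}\CH_2(J_c^3)$. Each $J_c$ is a connected union of rational curves. So $\CH_2(J_c^3)$ is generated by the cycles $\{0_c\}\times x\times y$ and their permutations, where $x,y$ are components and $0_c$ lies on the zero section.

Let $s_i:J^2_B\to J^3_B$ insert the zero section as the $i$-th factor, and let $q_i:J^3_B\to J^2_B$ forget that factor. We have shown that
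\[ \gamma=s_{1*}\gamma_1+s_{2*}\gamma_2+s_{3*}\gamma_3 \]
with vertical $\gamma_i\in\CH_2(J^2_B)$. Now $q_is_i$ is the identity, while $q_is_{i'}$ maps $J_c\times J_c$ to a curve for $i'\neq i$. By (\ref{deg}) and Step 2,
\[ \gamma_i=q_{i*}\gamma=a^{\otimes2}\Delta^2_X-\Delta^2_J=0. \]
Hence $\gamma=0$.
\end{proof}

\section{Twists in higher relative dimension}

The twist of $Y$ by a torsor $T$ becomes isomorphic to $Y$ after base change to $T$. So Theorem \ref{Main4} is a special case of the following statement.

\begin{thm}\label{twist}
Let $k$ be perfect, $B$ projective, and $f:X\to B$, $g:Y\to B$ morphisms from smooth projective $k$-varieties. Let $\mathcal G$ be a smooth separated commutative $B$-group scheme of finite type with connected fibers. Let $t:T\to B$ be a $B$-scheme which is a $\mathcal G$-torsor of finite order. If $X\times_BT\cong Y\times_BT$ over $T$, then $h(X)\cong h(Y)$ as algebra objects of $\CHM(k,\Q)$.
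\end{thm}
\begin{proof}
We use the categories $\mathrm{DM}(-)$ of Beilinson motives and their six operations \cite{CiD}. The motive $M(T):=t_\sharp\mathbf 1$ is a coalgebra in $\mathrm{DM}(B)$. Its comultiplication $c$ comes from the diagonal, and its counit $\varepsilon$ comes from $t$.

\textbf{Step 1. A motivic section of $T$.} This step follows the method used for abelian schemes in \cite[App.~A]{BMSY}. Let $N$ be the order of $T$. There is a $B$-morphism $\pi:T\to\mathcal G$ with $\pi(x+y)=Nx+\pi(y)$ for $x\in\mathcal G$ and $y\in T$. Over a geometric point $b$, it is multiplication by $N$ on $\mathcal G_b$, followed by a translation.

By \cite[Thm.~3.3]{AHP}, $M(\mathcal G_b)$ is a finite sum of motives $\mathrm{Sym}^iM_1(\mathcal G_b)$, on which multiplication by $N$ acts as $N^i$. Pull-back to the geometric points is conservative \cite[App.~A]{AHP}. So $M(\pi)$ is an isomorphism of coalgebras. Composing the zero section of $\mathcal G$ with $M(\pi)^{-1}$, we obtain
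\[ s:\mathbf 1\to M(T),\qquad c\circ s=s\otimes s,\qquad\varepsilon\circ s=1. \]

\textbf{Step 2. Restriction along $s$.} Let $A,A'\in\mathrm{DM}(B)$. By adjunction and the projection formula, a morphism $\phi:t^*A\to t^*A'$ corresponds to a morphism $\widetilde\phi:M(T)\otimes A\to A'$. Up to the evident permutation of factors,
\[ \widetilde{\psi\circ\phi}=\widetilde\psi\,(1\otimes\widetilde\phi)(c\otimes1),\qquad
\widetilde{\phi\otimes\psi}=(\widetilde\phi\otimes\widetilde\psi)(c\otimes1),\qquad
\widetilde{t^*u}=\varepsilon\otimes u. \]
Put $s^*\phi:=\widetilde\phi\circ(s\otimes1):A\to A'$. By Step 1, $s^*$ preserves composition and tensor products, and $s^*t^*u=u$. So it carries an isomorphism of algebras $t^*A\cong t^*A'$ to an isomorphism of algebras $A\cong A'$.

By base change, the hypothesis gives an isomorphism of algebras $t^*f_*\mathbf 1\cong t^*g_*\mathbf 1$. Hence $f_*\mathbf 1\cong g_*\mathbf 1$ as algebras. Push this isomorphism forward to $\mathrm{Spec}(k)$. Since Chow motives form a full tensor subcategory of $\mathrm{DM}(k)$, the theorem follows.
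\end{proof}

\section{Examples}

\begin{exa}[Condition (b) can fail]\label{twisted}
Let $p=0$, and let $S\to\PP^1$ be the minimal model of $y^2=x(x-1)(x-t)$. The fiber at $t=0$ has type $I_2$. Translation $\tau$ by the $2$-torsion section $(0,0)$ exchanges its two components. Let $T'\to T$ be an \'etale double cover of smooth projective varieties, with involution $\iota$. Put
\[ X:=(S\times T')/(\tau,\iota),\qquad J:=S\times T,\qquad B:=\PP^1\times T. \]
Then $X\to B$ is a minimal elliptic fibration without multiple fibers, and $J$ is a Jacobian fibration of it. At the generic point $\xi$ of $\{0\}\times T$, we have $c_\xi(X)=1$ and $c_\xi(J)=2$. This is the kind of monodromy studied in \cite{AGO}.

By (\ref{rho}) and Proposition \ref{chamber}, $\rho(X)<\rho(J)$. So $h(X)\not\cong h(J)$ with rational coefficients. Taking $T=\mathrm{Spec}(\Q)$ gives a surface over $\Q$. Taking for $T$ a complex elliptic curve gives a complex threefold.
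\end{exa}

\begin{exa}[The ring $\Z{[1/d]}$ is optimal]\label{sharp}
Let $J\to\PP^1$ be a complex rational elliptic surface with a section, and let $d\geq2$. By Ogg--Shafarevich theory \cite[Ch.~5]{CoD}, there is a torsor $X$ of order and index $d$ with two multiple fibers $dF_1$ and $dF_2$. The class $F_1-F_2$ has exact order $d$ in $\Pic(X)$, whereas $\Pic(J)$ is free. So $h(X)\not\cong h(J)$ in $\CHM(\mathbb C,\Lambda)$ for every subring $\Lambda\subset\Q$ not containing $1/d$.
\end{exa}

\begin{exa}[The fibers must be curves]\label{kummer}
Let $E_1,E_2,E_3$ be complex elliptic curves, $A=E_1\times E_2$, and $\tau$ a translation of order $2$ on $E_3$. Put
\[ X:=(A\times E_3)/(-1,\tau),\qquad Y:=\mathrm{Km}(A)\times E_3, \]
where $\mathrm{Km}(A)$ is the Kummer surface. Both are smooth projective threefolds with trivial canonical class. We have $b_2(X)=7$ and $b_2(Y)=23$, so their motives differ.

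Over $B=A/\pm1$, the variety $X$ is a minimal elliptic fibration satisfying (b). The variety $Y$ satisfies every requirement for a Jacobian fibration, except that sixteen of its fibers are surfaces. So Proposition \ref{summand} cannot be improved to an isomorphism, even for minimal $Y$.

Over $\PP^1=E_1/\pm1$, the generic fiber of $Y$ is an abelian surface, and that of $X$ is a torsor under it. So Theorem \ref{kawabe} fails in relative dimension two.
\end{exa}

\end{document}
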